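\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{R}^{m\times d}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\GY}{\mathbf{GY}}
\newcommand{\toY}{\overset{\Ybf}{\to}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\ddpr}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\id}{id}
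\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}

\title[Young measures in BV by convolution]{A short proof by convolution of the characterization of Young measures in BV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kristensen and Rindler that characterizes the generalized Young measures generated by sequences in BV through Jensen-type inequalities. Both implications are derived from textbook facts. Sufficiency follows from one finite-dimensional separation argument, carried out along the mollifications of the underlying deformation. Necessity follows by averaging the quasiconvexity inequality over all translates of a small cube. The resulting error is bounded by the off-diagonal part of the derivative and is removed by the singular value decomposition. The proof needs no blow-up, no relaxation theorem in BV, no rank-one theorem, and no separate constructions at regular and singular points.
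\end{abstract}

\maketitle

\section{Introduction}

Young measures record the oscillations of a weakly convergent sequence, and a basic problem is to decide which of them can occur when the sequence consists of gradients. Kinderlehrer \& Pedregal \cite{KP91,KP94} solved this problem in Sobolev spaces: apart from conditions on the moments, the only constraint is Jensen's inequality for quasiconvex functions. One half of such a result is a lower semicontinuity theorem. The other half identifies the admissible competitors in relaxed variational problems.

Sequences that are bounded in BV can also concentrate, and they are described by the generalized Young measures of DiPerna \& Majda \cite{DM} and Alibert \& Bouchitt\'e \cite{AB}. The characterization in this setting is due to Kristensen \& Rindler \cite{KR10}, whose proof combines a separation argument with the relaxation theorem of \cite{KR10r}. Rindler \cite{R14} gave a second proof. It characterizes tangent Young measures at regular and at singular points, the latter by means of Alberti's Rank-One Theorem \cite{Al}, and then glues their generating sequences. Necessity is quoted there from \cite{R12}.

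The theorem was later extended to symmetric gradients \cite{DR17} and to operators of constant rank \cite{AR,KRa}. The shortest earlier proof known to us is that of Kristensen \& Rai\c{t}\u{a} \cite{KRa}, recently streamlined by Scalabrino \cite{Sc}. It first characterizes homogeneous Young measures. An ``inhomogenization'' step then generates the absolutely continuous and the singular part separately, and the two sequences are added. The singular part is handled with the rank-one theorem, in the form of \cite{DR16}, and the automatic convexity theorem of Kirchheim \& Kristensen \cite{KK}.

Our aim is to show that for gradients all of these tools can be avoided. Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain. We prove the theorem in the form of \cite[Theorem~1.1]{R14}; the notation is explained in Section~\ref{sc:setup}.

\begin{theorem}\label{thm:main}
Suppose that $\nu\in\Ybf(\Omega;\M)$ satisfies $\lambda_\nu(\partial\Omega)=0$. Then $\nu\in\GY(\Omega;\M)$ if and only if $[\nu]=Du$ for some $u\in\BV(\Omega;\R^m)$ and every quasiconvex $h\in C(\M)$ of linear growth satisfies
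\begin{equation}\tag{i}
 h\Bigl(\dpr{\id,\nu_x}+\dpr{\id,\nu_x^\infty}\frac{\di\lambda_\nu}{\di\Leb}(x)\Bigr)
 \le \dpr{h,\nu_x}+\dpr{h^\#,\nu_x^\infty}\frac{\di\lambda_\nu}{\di\Leb}(x)
\end{equation}
for $\Leb$-a.e.\ $x\in\Omega$, as well as
\begin{equation}\tag{ii}
 h^\#\bigl(\dpr{\id,\nu_x^\infty}\bigr)\le\dpr{h^\#,\nu_x^\infty}
\end{equation}
for $\lambda_\nu^s$-a.e.\ $x\in\Omega$.
\end{theorem}

It makes no difference whether the exceptional sets may depend on $h$, see Remark~\ref{rem:null}. Conditions (i) and (ii) are the absolutely continuous and the singular part of one inequality between measures, written $h[Du]\le h[\nu]$ below. We work with this inequality as a whole.

For sufficiency, fix a small cell in $\Omega$ and finitely many integrands. Adding fine oscillations to the $j$th mollification of $u$ makes a convex set $K_j$ of values of the corresponding integrals attainable, up to a small error. We do not show that the value prescribed by $\nu$ belongs to any $K_j$, only that its distance from $K_j$ tends to zero. If it did not, a limit of separating directions would yield a single quasiconvex function violating $h[Du]\le h[\nu]$.

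For necessity, we restrict a function to a cube, extend it periodically up to a linear map, and apply quasiconvexity at the price of the jumps across the faces. After averaging over the position of the cube, this price is continuous under $L^1$-convergence. For the limit $u$ it is bounded by the off-diagonal entries of $Du$. This is true in all orthonormal coordinates, and every matrix is diagonal in some of them.

Several ingredients are borrowed. The combination of separation with the formula for the quasiconvex envelope goes back to \cite{KP91}, and it is applied without localization in \cite{KR10}. Generating sequences of the form ``mollification plus test function'' appear in \cite{KRa}, as does the classical subdivision in Lemma~\ref{lem:convex}. The periodic extension is a variant of the staircase construction from lower semicontinuity theory in BV \cite{AD,FM}. That an elementary rigidity argument can replace Alberti's theorem in the necessity part was discovered in \cite{R12}, using tangent measures and a case distinction by rank; see also \cite{BCMS}. To our knowledge, the new points are the separation from the moving sets $K_j$, which replaces both the homogeneous characterization and the inhomogenization, and the off-diagonal estimate, which replaces the blow-up.

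Section~\ref{sc:setup} fixes the notation, lists the facts we quote and proves two lemmas from measure theory. Section~\ref{sc:cell} contains the separation argument and Section~\ref{sc:cubes} the averaging argument. The theorem is deduced in Section~\ref{sc:proof}.

\section{Setup}\label{sc:setup}

We write $Y:=(0,1)^d$, and a \textbf{cube} is a set $a+rY$. Matrices carry the Frobenius norm, and $\B$ is the open unit ball of $\M$. A \textbf{kernel} is a bounded, compactly supported Borel function $\rho\ge0$ on $\R^d$ with integral one, and $\rho_r:=r^{-d}\rho(\cdot/r)$. We fix a smooth kernel $\eta$.

\subsection{BV-functions and quasiconvexity}

The Lebesgue decomposition of the derivative of $u\in\BV(\Omega;\R^m)$ is written $Du=\nabla u\,\Leb+D^su$. We use two facts about BV \cite[Proposition~3.21, Theorem~3.23]{AFP}. Bounded sequences have subsequences converging in $L^1(\Omega;\R^m)$ to a BV-function. Every $u$ has an extension in $\BV(\R^d;\R^m)$ with $|Du|(\partial\Omega)=0$. Convolutions and translates of $u$ and $Du$ always refer to such an extension.

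A function $h\in C(\M)$ has \textbf{linear growth} if $|h|\le M(1+|\cdot|)$ for some $M$. It is \textbf{quasiconvex} if
\begin{equation}\label{eq:qc}
 h(A)\le\int_Y h(A+\nabla\psi)\dd y\qquad\text{for all }A\in\M,\ \psi\in C_c^\infty(Y;\R^m).
\end{equation}
We use the following classical facts; see \cite{Da}, and for (Q3) also the appendix of \cite{KP91}.
\begin{itemize}
\item[(Q1)] Averaging over any other bounded Lipschitz domain in \eqref{eq:qc} defines the same class, which therefore does not depend on the choice of orthonormal coordinates in $\R^d$ and $\R^m$. Moreover, \eqref{eq:qc} extends to smooth $\mathbb{Z}^d$-periodic $\psi$.
\item[(Q2)] Quasiconvex functions of linear growth are Lipschitz.
\item[(Q3)] If $h$ is Lipschitz, then
\[
 Qh(A):=\inf\Bigl\{\int_Y h(A+\nabla\psi)\dd y:\psi\in C_c^\infty(Y;\R^m)\Bigr\}\le h(A)
\]
is either identically $-\infty$, or Lipschitz and quasiconvex.
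\end{itemize}

For $h\in C(\M)$ of linear growth, the \textbf{generalized recession function}
\[
 h^\#(A):=\limsup_{A'\to A,\ t\to\infty}\frac{h(tA')}{t}
\]
is upper semicontinuous and positively $1$-homogeneous. If $h$ is also quasiconvex, then $h^\#(A)=\limsup_{t\to\infty}h(tA)/t$ by (Q2). Hence $h^\#$ is Lipschitz and, by Fatou's lemma, quasiconvex.

\subsection{Young measures}

Let $\E$ be the space of all $f\in C(\overline\Omega\times\M)$ for which
\[
 Sf(x,\hat A):=(1-|\hat A|)\,f\Bigl(x,\frac{\hat A}{1-|\hat A|}\Bigr)
\]
extends continuously to $\overline\Omega\times\overline\B$. With the norm $\|Sf\|_\infty$ it is a copy of $C(\overline\Omega\times\overline\B)$. The recession function $f^\infty(x,\cdot)$ is the positively $1$-homogeneous function that equals $Sf(x,\cdot)$ on $\partial\B$. For $h\in\E$ independent of $x$ we have $h^\infty=h^\#$.

A \textbf{Young measure} $\nu\in\Ybf(\Omega;\M)$ is a triple $(\nu_x,\lambda_\nu,\nu_x^\infty)$. Here $\lambda_\nu$ is a finite positive measure on $\overline\Omega$, whose singular part is denoted by $\lambda_\nu^s$. The $\nu_x$ and $\nu_x^\infty$ are probability measures on $\M$ and $\partial\B$, weakly* measurable in $x$ with respect to $\Leb$ and $\lambda_\nu$, respectively, and $\int_\Omega\dpr{|\cdot|,\nu_x}\dd x<\infty$. Such a triple acts on $f\in\E$ by
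\[
 \ddpr{f,\nu}:=\int_\Omega\dpr{f(x,\cdot),\nu_x}\dd x+\int_{\overline\Omega}\dpr{f^\infty(x,\cdot),\nu_x^\infty}\dd\lambda_\nu(x).
\]
A sequence $(V_j)\subset L^1(\Omega;\M)$ \textbf{generates} $\nu$, written $V_j\toY\nu$, if $\int_\Omega f(x,V_j)\dd x\to\ddpr{f,\nu}$ for all $f\in\E$. To $u\in\BV(\Omega;\R^m)$ belongs the elementary Young measure
\[
 \varepsilon_{Du}:=\bigl(\delta_{\nabla u(x)},\,|D^su|\res\Omega,\,\delta_{\frac{\di D^su}{\di|D^su|}(x)}\bigr).
\]
We call $\nu$ a \textbf{gradient Young measure}, $\nu\in\GY(\Omega;\M)$, if there is a bounded sequence $(v_j)\subset\BV(\Omega;\R^m)$ with $\ddpr{f,\varepsilon_{Dv_j}}\to\ddpr{f,\nu}$ for all $f\in\E$.

For $h\in C(\M)$ of linear growth we define signed measures on $\overline\Omega$ by
\[
 h[\nu]:=\dpr{h,\nu_x}\,\Leb\res\Omega+\dpr{h^\#,\nu_x^\infty}\,\lambda_\nu,
 \qquad h[Du]:=h[\varepsilon_{Du}].
\]
The map $h\mapsto h[\nu]$ is monotone, and it is linear on integrands from $\E$. We apply it componentwise to vector-valued $h$. In particular, $[\nu]:=\id[\nu]$ is the \textbf{barycenter}. If $[\nu]=Du$, then the argument of $h$ on the left of (i) is $\nabla u(x)$, and $D^su=\dpr{\id,\nu_x^\infty}\lambda_\nu^s$ in $\Omega$. Since $h^\#$ is positively $1$-homogeneous, (i) and (ii) are then the absolutely continuous and the singular part of
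\begin{equation}\label{eq:J}
 h[Du]\le h[\nu]\qquad\text{as measures on }\Omega.
\end{equation}

Fix integrands $h_1=|\cdot|,h_2,h_3,\dots$ on $\M$ such that the $Sh_k$ are Lipschitz and form a dense subset of $C(\overline\B)$. The products $\phi(x)h_k(A)$ with $\phi\in C(\overline\Omega)$ span a dense subspace of $\E$, and $h_1$ controls the $L^1$-norm. Therefore $V_j\toY\nu$ as soon as
\begin{equation}\label{eq:test}
 \int_\Omega\phi\,h_k(V_j)\dd x\to\int\phi\dd h_k[\nu]\qquad\text{for all }\phi\in C(\overline\Omega),\ k\in\N.
\end{equation}
The positively $1$-homogeneous function
\begin{equation}\label{eq:G}
 G_k(s,A):=(|s|+|A|)\,Sh_k\Bigl(\frac{A}{|s|+|A|}\Bigr),\qquad G_k(0,0):=0,
\end{equation}
is Lipschitz on $\{|s|+|A|=1\}$, hence on $\R\times\M$. It satisfies $G_k(1,\cdot)=h_k$ and $G_k(0,\cdot)=h_k^\infty$. In particular, $h_k$ is Lipschitz.

The next two lemmas are well known. The first goes back to \cite{AB}, and the second is a special case of Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}. We include their short proofs.

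\begin{lemma}\label{lem:usc}
Let $V_j\toY\nu$, and let $h\in C(\M)$ have linear growth. If $\phi\colon\overline\Omega\to[0,\infty)$ is a bounded Borel function that is continuous at $(\Leb+\lambda_\nu)$-almost every point, then
\[
 \limsup_{j\to\infty}\int_\Omega\phi\,h(V_j)\dd x\le\int\phi\dd h[\nu].
\]
\end{lemma}

\begin{proof}
If $h\in\E$, then $h^\pm\in\E$. The positive measures $h^\pm(V_j)\Leb\res\Omega$ converge weakly* on $\overline\Omega$ to $h^\pm[\nu]\ll\Leb+\lambda_\nu$, so the portmanteau theorem gives the claim, with equality. In general, $Sh$ extended by $h^\#$ on $\partial\B$ is bounded and upper semicontinuous on $\overline\B$. Hence there are $x$-independent $f_i\in\E$ with $f_i\downarrow h$ and $f_i^\infty\downarrow h^\#$. Apply the first case to $f_i\ge h$ and let $i\to\infty$ by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:conv}
If $u\in\BV(\Omega;\R^m)$ and $\rho$ is a kernel, then $Du*\rho_r\toY\varepsilon_{Du}$ as $r\downarrow0$.
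\end{lemma}

\begin{proof}
We check \eqref{eq:test}, writing $G=G_k$. Take an open ball $B\supset\overline\Omega$, put $\Lambda:=\Leb\res B+|Du|$, and write $(\Leb\res B,Du)=p\Lambda$ with $p\in L^1(\Lambda;\R\times\M)$. On $\Omega$ we have $h_k[Du]=G(p)\Lambda$ and, for small $r$, $h_k(Du*\rho_r)=G((p\Lambda)*\rho_r)$.

Let $q\in C_c(\R^d;\R\times\M)$. At a point $x$, both $G((p\Lambda)*\rho_r)$ and $(G(p)\Lambda)*\rho_r$ differ from $G(q(x))\,(\Lambda*\rho_r)(x)$ by at most
\[
 \Lip(G)\int|p(y)-q(x)|\,\rho_r(x-y)\dd\Lambda(y).
\]
As $r\downarrow0$, the integral of this bound over $x\in\R^d$ tends to $\Lip(G)\|p-q\|_{L^1(\Lambda)}$, which can be made arbitrarily small. Thus $h_k(Du*\rho_r)-(G(p)\Lambda)*\rho_r\to0$ in $L^1(\Omega)$. Finally, $\Lambda(\partial\Omega)=0$, so Fubini's theorem and dominated convergence give
\[
 \int_\Omega\phi\,\bigl((G(p)\Lambda)*\rho_r\bigr)\dd x\to\int_\Omega\phi\,G(p)\dd\Lambda\qquad\text{for all }\phi\in C(\overline\Omega).\qedhere
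\]
\end{proof}

\section{Characterization I: Separation on a cell}\label{sc:cell}

Fix $n\in\N$, let $H:=(h_1,\dots,h_n)\colon\M\to\R^n$, and define
\[
 K(A):=\Bigl\{\int_Y H(A+\nabla\psi)\dd y:\psi\in C_c^\infty(Y;\R^m)\Bigr\}\subset\R^n .
\]

\begin{lemma}\label{lem:convex}
For every cube $C$, the integrals $\int_C H(A+\nabla\psi)\dd x$ with $\psi\in C_c^\infty(C;\R^m)$ make up the set $|C|K(A)$. The set $K(A)$ is midpoint convex.
\end{lemma}

\begin{proof}
The first claim follows from the rescaling $\psi\mapsto r\psi((\cdot-a)/r)$. For the second, divide $Y$ into $2^d$ equal cubes. Given two test functions, place rescaled copies of the first in half of these cubes, and of the second in the others.
\end{proof}

The following proposition is the core of the sufficiency part.

\begin{proposition}\label{prop:cell}
Let $\nu\in\Ybf(\Omega;\M)$ satisfy $[\nu]=Du$ with $u\in\BV(\Omega;\R^m)$, and let \eqref{eq:J} hold for all quasiconvex $h$ of linear growth. Put $u_j:=u*\eta_{1/j}$. If $U\subset\Omega$ is open and nonempty with $(\Leb+\lambda_\nu)(\partial U)=0$, then there are $\psi_j\in C_c^\infty(U;\R^m)$ such that
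\[
 \int_U H(\nabla u_j+\nabla\psi_j)\dd x\to b:=H[\nu](U).
\]
\end{proposition}

\begin{proof}
\textit{Step 1.} For each $j$ choose a finite, nonempty family $\mathcal C_j$ of disjoint cubes in $U$, with union $U_j$, and matrices $A_C$ (depending also on $j$) such that
\[
 |U\setminus U_j|+\Bigl\|\nabla u_j-\sum_{C\in\mathcal C_j}A_C\mathbf 1_C\Bigr\|_{L^1(U)}\le\frac1j .
\]
For every Lipschitz map $g$ on $\M$ and every $\psi\in C_c^\infty(U_j;\R^m)$ this gives
\begin{equation}\label{eq:freeze}
 \Bigl|\int_U g(\nabla u_j+\nabla\psi)\dd x-\sum_{C\in\mathcal C_j}\int_C g(A_C+\nabla\psi)\dd x\Bigr|\le\frac{\Lip(g)+|g(0)|}{j}.
\end{equation}
Let $K_j\subset\R^n$ be the closure of the Minkowski sum $\sum_{C\in\mathcal C_j}|C|K(A_C)$. It is closed and midpoint convex, hence convex. By Lemma~\ref{lem:convex} and \eqref{eq:freeze} with $g=H$, it suffices to prove that $\dist(b,K_j)\to0$.

\textit{Step 2.} Suppose instead that $\dist(b,K_j)\ge\delta>0$ along a subsequence. Then there are unit vectors $t_j\in\R^n$ with
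\begin{equation}\label{eq:sep}
 t_j\cdot b+\delta\le t_j\cdot z\qquad\text{for all }z\in K_j,
\end{equation}
and along a further subsequence $t_j\to t$. Fix $\kappa>0$ and put
\[
 h:=t\cdot H+\kappa(1+|\cdot|),\qquad g:=Qh .
\]
Since $H$ has linear growth, $t_j\cdot H\le h$ for large $j$. Taking the infimum in \eqref{eq:sep} separately in each cube, we obtain for such $j$
\[
 t_j\cdot b+\delta\le\sum_{C\in\mathcal C_j}|C|\,g(A_C).
\]
In particular $g\not\equiv-\infty$, so $g$ is Lipschitz and quasiconvex by (Q3). Now
\begin{align*}
 t\cdot b+\delta
 &\le\limsup_{j\to\infty}\int_U g(\nabla u_j)\dd x &&\text{by \eqref{eq:freeze} with $\psi=0$,}\\
 &\le g[Du](U) &&\text{by Lemmas~\ref{lem:conv} and~\ref{lem:usc},}\\
 &\le g[\nu](U) &&\text{by \eqref{eq:J},}\\
 &\le t\cdot b+\kappa\,\ddpr{1+|\cdot|,\nu} &&\text{since $g\le h$.}
\end{align*}
In the second line, $\phi=\mathbf 1_U$ is admissible because $|D^su|\res\Omega\le\lambda_\nu$. For small $\kappa$ we have reached a contradiction.
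\end{proof}

\section{Characterization II: Averaging over cubes}\label{sc:cubes}

In this section $h$ is quasiconvex with Lipschitz constant $L$. Let $F_i:=\{y\in\overline Y:y_i=0\}$, equipped with its surface measure, which has mass one. For $w\in L^1_{\mathrm{loc}}(\R^d;\R^m)$ and $r>0$ define, for almost every $x$,
\begin{align*}
 \Delta_i^rw(x)&:=\frac{w(x+re_i)-w(x)}{r},\\
 J_rw(x)&:=\sum_{i=1}^d\int_{F_i}\int_{F_i}\bigl|\Delta_i^rw(x+ry)-\Delta_i^rw(x+rz)\bigr|\dd y\dd z .
\end{align*}
Convolution with the kernel $\chi:=\mathbf 1_{-Y}$ produces averages over cubes, namely $(Dw*\chi_r)(x)=r^{-d}Dw(x+rY)$. By the fundamental theorem of calculus,
\begin{equation}\label{eq:columns}
 (Dw*\chi_r)(x)\,e_i=\int_{F_i}\Delta_i^rw(x+ry)\dd y
\end{equation}
for smooth $w$. By mollification, the same holds almost everywhere for $w\in\BV(\R^d;\R^m)$.

\begin{lemma}\label{lem:periodic}
For every $w\in C^\infty(\R^d;\R^m)$ we have, pointwise on $\R^d$,
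\[
 h(\nabla w*\chi_r)\le h(\nabla w)*\chi_r+L\,J_rw .
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $w(x+r\,\cdot)/r$, we may assume $x=0$ and $r=1$. Let $A:=\int_Y\nabla w\dd y$, and let $\psi$ be the periodic extension of $y\mapsto w(y)-Ay$ from $Y$ to $\R^d$. It is piecewise smooth, and its jump at $y\in F_i$ has size $|\Delta_i^1w(y)-Ae_i|$. By \eqref{eq:columns}, $Ae_i$ is the mean of $\Delta_i^1w$ over $F_i$. Hence $D^s\psi$ has mass at most $J_1w(0)$ per period cell. Applying (Q1) to $\psi*\eta_s$ gives
\[
 h(A)\le\int_Y h(A+D\psi*\eta_s)\dd y\le\int_Y h\bigl(A+(\nabla\psi)*\eta_s\bigr)\dd y+L\,J_1w(0).
\]
As $s\downarrow0$, the last integral tends to $\int_Y h(\nabla w)\dd y$.
\end{proof}

If $Du$ is diagonal, then no component $u^\alpha$ depends on a variable other than $x_\alpha$, and so $J_ru=0$. The next lemma makes this quantitative in terms of the measure
\[
 |Du|_\off:=\sum_{\alpha\ne l}|D_lu^\alpha|\qquad(1\le\alpha\le m,\ 1\le l\le d).
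\]

\begin{lemma}\label{lem:off}
For $u\in\BV(\R^d;\R^m)$ and $0\le\phi\in C_c(\R^d)$,
\[
 \limsup_{r\downarrow0}\int\phi\,J_ru\dd x\le4\int\phi\dd|Du|_\off .
\]
\end{lemma}

\begin{proof}
Put $\hat\phi_r(x):=\max_{y\in\overline Y}\phi(x-ry)$. For scalar $v\in\BV(\R^d)$ and $a,b\in\overline Y$,
\begin{equation}\label{eq:transl}
 \frac1r\int\phi(x)\,|v(x+ra)-v(x+rb)|\dd x\le\sum_{l:\,a_l\ne b_l}\int\hat\phi_r\dd|D_lv| .
\end{equation}
For smooth $v$ this follows by integrating along the segment from $x+rb$ to $x+ra$, and the general case follows by mollification.

Fix $i$ and $y,z\in F_i$. The expression $\Delta_i^ru^\alpha(x+ry)-\Delta_i^ru^\alpha(x+rz)$ is the alternating sum of $u^\alpha(x+r\,\cdot)/r$ over the corners $y$, $y+e_i$, $z+e_i$, $z$ of a rectangle in $\overline Y$. If $\alpha\ne i$, we pair the corners along the two sides parallel to $e_i$. If $\alpha=i$, we pair them along the other two sides, which are orthogonal to $e_i$. Then \eqref{eq:transl} yields
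\begin{multline*}
 \int\phi(x)\,\bigl|\Delta_i^ru(x+ry)-\Delta_i^ru(x+rz)\bigr|\dd x\\
 \le2\sum_{\alpha\ne i}\int\hat\phi_r\dd|D_iu^\alpha|+2\sum_{l\ne i}\int\hat\phi_r\dd|D_lu^i|,
\end{multline*}
where the last sum is absent if $i>m$. Integrate over $y$ and $z$, sum over $i$, and note that $\hat\phi_r\to\phi$ uniformly.
\end{proof}

We can now prove the core of the necessity part. Write $h_*[Du]:=-(-h)[Du]$. This measure has the same absolutely continuous part as $h[Du]$, and the two coincide if $h$ is positively $1$-homogeneous.

\begin{proposition}\label{prop:lsc}
Let $(w_j)\subset C^\infty(\R^d;\R^m)$ converge in $L^1(\Omega;\R^m)$ to $u\in\BV(\Omega;\R^m)$, and let $\nabla w_j\toY\nu$. Then $h_*[Du]\le h[\nu]$ as measures on $\Omega$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $0\le\phi\in C_c(\Omega)$, and let $r$ be so small that $\supp\phi+r\overline Y\subset\Omega$. Put $\bar\phi_r(x):=\int_Y\phi(x-ry)\dd y$. Lemma~\ref{lem:periodic} and Fubini's theorem give
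\[
 \int\phi\,h(\nabla w_j*\chi_r)\dd x\le\int\bar\phi_r\,h(\nabla w_j)\dd x+L\int\phi\,J_rw_j\dd x .
\]
Neither $J_rw$ nor the right-hand side of \eqref{eq:columns} involves derivatives of $w$. So, for fixed $r$, we have $J_rw_j\to J_ru$ and $\nabla w_j*\chi_r\to Du*\chi_r$ in $L^1(\supp\phi)$. Together with Lemma~\ref{lem:usc} this shows
\[
 \int\phi\,h(Du*\chi_r)\dd x\le\int\bar\phi_r\dd h[\nu]+L\int\phi\,J_ru\dd x .
\]
Now let $r\downarrow0$. On the left use Lemma~\ref{lem:conv}, and Lemma~\ref{lem:usc} for $-h$. On the right use Lemma~\ref{lem:off} and the uniform convergence $\bar\phi_r\to\phi$. As $\phi$ was arbitrary, we obtain
\begin{equation}\label{eq:offJ}
 h_*[Du]\le h[\nu]+4L\,|Du|_\off\qquad\text{on }\Omega.
\end{equation}

\textit{Step 2.} On $\Omega$ let $\Lambda:=\Leb+\lambda_\nu+|Du|$, and write $Du=P\Lambda$ and $h_*[Du]-h[\nu]=\theta\Lambda$. By (Q1), Step~1 can be carried out with respect to any orthonormal bases $(e_l)$ of $\R^d$ and $(e'_\alpha)$ of $\R^m$. Only the last term of \eqref{eq:offJ} depends on this choice. For each pair of bases we therefore have
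\[
 \theta(x)\le4L\sum_{\alpha\ne l}|e'_\alpha\cdot P(x)e_l|\qquad\text{for $\Lambda$-a.e.\ }x\in\Omega.
\]
Outside a single $\Lambda$-null set this holds for a countable dense set of pairs of bases, and then for all pairs by continuity. At any such $x$, choose the bases from a singular value decomposition of $P(x)$. The right-hand side vanishes, so $\theta(x)\le0$.
\end{proof}

\section{Proof of the characterization theorem}\label{sc:proof}

\textit{Step 1: Sufficiency.} Assume that $[\nu]=Du$ and that (i), (ii) hold, so that Proposition~\ref{prop:cell} applies. Given $n\in\N$, take a grid of cubes of side $1/n$ whose hyperplanes are $\lambda_\nu$-null. Such a grid exists because only countably many parallel hyperplanes can carry mass. Let $\mathcal U_n$ be the finite family of nonempty intersections of these cubes with $\Omega$. Since $(\Leb+\lambda_\nu)(\partial\Omega)=0$, the cells $U\in\mathcal U_n$ have $(\Leb+\lambda_\nu)$-null boundaries and cover $\overline\Omega$ up to a null set.

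Apply Proposition~\ref{prop:cell} in each cell to obtain $\psi_j^U\in C_c^\infty(U;\R^m)$. For $j=j(n)$ large enough, the function $w_n:=u_j+\sum_U\psi_j^U$ satisfies
\[
 \sum_{U\in\mathcal U_n}\Bigl|\int_U h_k(\nabla w_n)\dd x-h_k[\nu](U)\Bigr|\le\frac1n\qquad\text{for }k\le n .
\]
The case $k=1$ bounds $(\nabla w_n)$ in $L^1$. As $(u_j)$ is bounded in $W^{1,1}$ and $w_n-u_{j(n)}$ has compact support in $\Omega$, Poincar\'e's inequality bounds $(w_n)$ in $W^{1,1}(\Omega;\R^m)$.

Let $\phi\in C(\overline\Omega)$ have modulus of continuity $\omega$. Replacing $\phi$ on each cell by one of its values there, we find for $n\ge k$
\[
 \Bigl|\int_\Omega\phi\,h_k(\nabla w_n)\dd x-\int\phi\dd h_k[\nu]\Bigr|
 \le\frac{\|\phi\|_\infty}{n}+\omega\Bigl(\frac{\sqrt d}{n}\Bigr)\Bigl(\|h_k(\nabla w_n)\|_{L^1(\Omega)}+\bigl|h_k[\nu]\bigr|(\overline\Omega)\Bigr).
\]
The right-hand side tends to zero. By \eqref{eq:test}, $\nabla w_n\toY\nu$, and so $\nu\in\GY(\Omega;\M)$.

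\smallskip
\textit{Step 2: Necessity.} Let $(v_j)\subset\BV(\Omega;\R^m)$ be bounded, with $\ddpr{f,\varepsilon_{Dv_j}}\to\ddpr{f,\nu}$ for all $f\in\E$. Take a dense sequence $(f_i)$ in $\E$ with $f_1(x,A)=|A|$. By Lemma~\ref{lem:conv} we can choose $r_j$ so small that $w_j:=v_j*\eta_{r_j}$ satisfies
\[
 \|w_j-v_j\|_{L^1(\Omega)}+\max_{i\le j}\Bigl|\int_\Omega f_i(x,\nabla w_j)\dd x-\ddpr{f_i,\varepsilon_{Dv_j}}\Bigr|\le\frac1j .
\]
Then $(w_j)$ is bounded in $W^{1,1}(\Omega;\R^m)$ and $\nabla w_j\toY\nu$. A subsequence converges in $L^1$ to some $u\in\BV(\Omega;\R^m)$. Testing with the entries of $\phi(x)A$, $\phi\in C_c^\infty(\Omega)$, and using $\lambda_\nu(\partial\Omega)=0$, we get $[\nu]=Du$.

Let $h$ be quasiconvex with linear growth. Both $h$ and $h^\#$ are Lipschitz and quasiconvex, so Proposition~\ref{prop:lsc} applies to each of them. The absolutely continuous part of its conclusion for $h$ is (i). For the positively $1$-homogeneous function $h^\#$ the conclusion reads $h^\#[Du]\le h^\#[\nu]$, and its singular part is (ii). This proves Theorem~\ref{thm:main}. \qed

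\medskip
We end with two comments on the statement.

\begin{remark}\label{rem:null}
For a gradient Young measure, the exceptional sets in (i) and (ii) can be chosen independently of $h$. Discard the exceptional sets of the countably many real-valued envelopes $Qh_k$ and, for (i), the points where $\dpr{|\cdot|,\nu_x}=\infty$. Given a quasiconvex $h$ of linear growth, take $f_i\downarrow h$ as in the proof of Lemma~\ref{lem:usc}, and choose $k(i)$ with $Sf_i\le Sh_{k(i)}\le Sf_i+1/i$. Then $h\le Qh_{k(i)}\le h_{k(i)}$. At every remaining point, (i) or (ii) therefore holds with $h$ on the left and $h_{k(i)}$ on the right. Let $i\to\infty$ by dominated convergence.
\end{remark}

\begin{remark}
Condition (ii) is known to follow from $[\nu]=Du$ alone. Indeed, $\dpr{\id,\nu_x^\infty}$ has rank at most one for $\lambda_\nu^s$-a.e.\ $x$ by \cite{Al}, and at such a matrix $h^\#$ is supported from below by a linear function by \cite{KK}. This is why (ii) is absent from the formulation in \cite{KRa}. We do not reprove this redundancy, and neither of these two theorems was used above.
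\end{remark}

\end{document}
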